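\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\SD}{SD}
\DeclareMathOperator{\MSD}{MSD}
\DeclareMathOperator{\IRW}{IRW}
\DeclareMathOperator{\IDD}{IDD}
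\DeclareMathOperator{\SMD}{SMD}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\title{Minimax optimal differentially private multivariate medians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ramsay, Jagannath and Chenouri bounded the error of private depth-based medians drawn from the exponential mechanism. Their bound requires a Lipschitz depth and is sharp, up to logarithmic factors, for Gaussian data. We show that replacing the density of the exponential mechanism by a convexified version gives an optimal estimator. Its deviations bound assumes no continuity, loses no logarithmic factor, allows adversarial contamination, and holds in all norms at once. For the halfspace median we prove a matching lower bound for every discrepancy function, that is, for every rate at which the depth may decay away from the median. This determines the minimax error under pure differential privacy up to universal constants, and one mechanism attains it in all cases. We also improve the dependence on the dimension for the spatial, integrated and simplicial depths, in the last case exponentially.
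\end{abstract}

\section{Introduction}

A differentially private estimator \citep{DMNS} must behave almost identically on datasets that differ in one record. Medians are therefore natural targets for private estimation of location, especially when the data are heavy tailed or contaminated. In several dimensions a median is usually defined as the maximizer of a depth function. We ask how accurately such a median can be estimated under pure differential privacy.

For the mean of a Gaussian the answer is well understood \citep{KV,KLSU,BKSW,HKMN}. In that model, halfspace depth has also been used to obtain guarantees in Mahalanobis distance \citep{BGSUZ,BZ}. Work on medians began in one dimension \citep{DL,Tzamos}. Later papers treat the halfspace median by smooth sensitivity \citep{CM}, the objective function of the geometric median \citep{HSU}, projection depth \citep{RS}, and deep points of data from a finite domain \citep{AAS}.

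The general theory is due to Ramsay, Jagannath and Chenouri \citep{RJC}. Let $\alpha(t)$ be the least depth lost by moving farther than $t$ from the set of population medians. Suppose that the population depth is Lipschitz, and that the depth is regular with constant $K$ with respect to a class of VC dimension $V$. Their main theorem says that, with probability $1-\gamma$, the error of the $\epsilon$-differentially private exponential mechanism is at most a constant times
\begin{equation}\label{eq:old}
\alpha^{-1}\Bigg(cK\Bigg[\sqrt{\frac{\log(1/\gamma)\vee V\log n}{n}}\ \vee\ \frac{\log(1/\gamma)\vee d\Lambda}{n\epsilon}\Bigg]\Bigg).
\end{equation}
Here $\Lambda$ is a logarithm involving $n$, the Lipschitz constant and the width of the prior. A Gaussian prior adds a term that is quadratic in the distance from its center to the median. They show that \eqref{eq:old} is sharp up to logarithms for Gaussian data. This leaves open whether the Lipschitz condition and the logarithms are needed, and what the best possible error is for a general $\alpha$. They also raise the question of a general bound in Mahalanobis distance.

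The closest other work concerns the smoothed inverse sensitivity mechanism of Asi and Duchi \citep{AD}. Asi, Ullman and Zakynthinou \citep{AUZ} and Hopkins, Kamath, Majid and Narayanan \citep{HKMN} used it to turn robust estimators into private ones, with no continuity assumption. The multiscale form of the sample size condition in Corollary~\ref{cor:sc} below goes back to \citep{HKMN}. That mechanism must be given a norm and a smoothing radius, and the right radius is the error to be attained, which depends on the unknown $\alpha$. Instance-optimal mechanisms for general estimation problems are known up to logarithmic factors \citep{ADHLR}; see also \citep{Durfee}.

\subsection{Our contributions}
\begin{itemize}
\item We introduce the \emph{envelope mechanism} and prove a deviations bound for it (Theorem~\ref{thm:main}). The bound removes the Lipschitz condition and both logarithms from \eqref{eq:old}, in exchange for a discounted supremum that is harmless when $\alpha$ is linear near zero. The mechanism is not told $\alpha$, the norm, the confidence level or the amount of contamination.
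\item We prove that this bound is the minimax error for the halfspace median, up to universal constants, for every $\alpha$ and all $n$, $d$ and $\epsilon$ (Theorem~\ref{thm:minimax}). In particular the discounted supremum cannot be removed. We also give a lower bound in the neighborhood of a given population (Proposition~\ref{prop:local}).
\item We sharpen the constants that enter the bound for the standard depths (Proposition~\ref{prop:depths}). For simplicial depth the gain is a factor of order $2^d$. For spatial depth we use a recent theorem of Gnettner, Yeon and Kokoszka \citep{GYK}.
\item The underlying concentration bound (Theorem~\ref{thm:conc}) applies to any objective function. It gives an inverse sensitivity mechanism with no smoothing parameter (Corollary~\ref{cor:blackbox}).
\end{itemize}
These results are statistical, and we make no claim about running time.

\section{Main results}

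We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for an arbitrary norm on $\R^d$, and $\dist$ for distance in the norm under discussion. The relation $\lesssim$ hides a universal constant, and $\Phi$ is the standard normal distribution function. Suprema and envelopes are assumed to be measurable in the data.

\subsection{Differential privacy}

Two datasets of $n$ points in $\R^d$ are \emph{adjacent} if they differ in one entry. A randomized estimator is \emph{$\epsilon$-differentially private} if the probability of any event changes by a factor of at most $e^\epsilon$ between adjacent datasets. Given a prior density $p$ and a score $\phi$, the exponential mechanism \citep{MT} draws from the density proportional to $pe^{\beta\phi}$. It is $\epsilon$-differentially private if $\beta\phi$ changes by at most $\epsilon/2$ between adjacent datasets.

Let $\mu_n$ be the empirical measure of $n$ independent draws from $\mu$. An adversary may inspect these draws and replace at most $\eta n$ of them, where $\eta\ge0$. We observe the result, whose empirical measure is $\hat\mu_n$.

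\subsection{The depth function framework}

A depth $\D(x,\mu)$ measures how central $x$ is for $\mu$. We require only that $\D$ be nonnegative and bounded. Our main example is the halfspace depth $\HD(x,\mu)$, the infimum of $\mu(H)$ over closed halfspaces $H\ni x$. Others are recalled in Section~\ref{sec:depths}. Put $\D^*=\sup_x\D(x,\mu)$ and let $E=\{x:\D(x,\mu)=\D^*\}$ be the set of medians. Fix $0<\gamma<1$.

\begin{condition}\label{c:E}
The set $E$ is nonempty and convex.
\end{condition}
\begin{condition}\label{c:K}
For every $x$, the empirical depth of $x$ changes by at most $K/n$ between adjacent datasets.
\end{condition}
\begin{condition}\label{c:w}
With probability at least $1-\gamma/2$, we have $\sup_x|\D(x,\mu_n)-\D(x,\mu)|\le\omega_n$.
\end{condition}

Convexity of $E$ is automatic if the median is unique. It also holds for halfspace depth, and whenever the depth decreases along rays from each maximizer, which is one of the axioms of a depth function in \citep{RJC}. Remark~\ref{rem:nonconvex} treats the remaining case.

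Following \citep{RJC}, call $\D$ \emph{$(K,\cF)$-regular} if
\[
\sup_x|\D(x,\mu)-\D(x,\mu')|\le K\sup_{g\in\cF}\Big|\int g\,d(\mu-\mu')\Big|\qquad\text{for all }\mu,\mu',
\]
where $\cF$ is a class of $[0,1]$-valued functions. If $\cF$ has VC dimension $V\ge1$, then Conditions~\ref{c:K} and~\ref{c:w} hold with $\omega_n\lesssim K\sqrt{(V+\log(2/\gamma))/n}$; see Proposition~\ref{prop:depths}.

The \emph{discrepancy function} of $\mu$ in a given norm, and its inverse, are
\[
\alpha(t)=\D^*-\sup\{\D(x,\mu):\dist(x,E)>t\},\qquad \alpha^{-1}(s)=\sup\big(\{0\}\cup\{t>0:\alpha(t)\le s\}\big).
\]
Both are nondecreasing, and
\begin{equation}\label{eq:inv}
\dist(y,E)\le\alpha^{-1}\big(\D^*-\D(y,\mu)\big)\qquad\text{for all }y.
\end{equation}

\subsection{A finite-sample deviations bound}

The exponential mechanism can miss a median that sits on a narrow peak of the depth, because the peak has little volume. We widen each peak by an amount read off from the depth itself.

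\begin{definition}
For a bounded $f:\R^d\to[0,\infty)$, let $G$ be the supremum of all affine functions lying below $f^{-1/(2d)}$. The \emph{envelope} of $f$ is $f^\sharp=G^{-2d}$. The \emph{envelope mechanism} with prior $p$ draws $\tilde\theta_n$ from the density proportional to $f^\sharp$, where
\[
f(x)=p(x)\exp\Big(\frac{n\epsilon}{2K}\,\D(x,\hat\mu_n)\Big).
\]
\end{definition}

The bound is stated in terms of
\begin{equation}\label{eq:Delta}
\Delta=2\omega_n+2K\eta+\frac{4K}{n\epsilon}\Big(d\log4+\log\frac2\gamma\Big),\qquad b=\frac{4Kd}{n\epsilon},
\end{equation}
and the discounted supremum
\[
\cB_\alpha(\Delta,b,R)=\sup_{v\ge0}\ e^{-v}\big[\alpha^{-1}(\Delta+bv)\wedge R\big].
\]

\begin{theorem}\label{thm:main}
Suppose that Conditions~\ref{c:E}--\ref{c:w} hold, and let $n,d\ge1$ and $\epsilon>0$. For either prior below, the envelope mechanism is $\epsilon$-differentially private, and the stated bounds hold with probability at least $1-\gamma$.
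\begin{enumerate}[label=(\roman*)]
\item Let $p$ be uniform on a convex body $\Theta$ that meets $E$. Then, simultaneously for all norms,
\begin{equation}\label{eq:main}
\dist(\tilde\theta_n,E)\le2\,\cB_\alpha(\Delta,b,R),
\end{equation}
where $\dist$, $\alpha$ and the diameter $R$ of $\Theta$ are measured in the same norm.
\item Let $p(x)\propto(1+|x-\theta_\pi|/\sigma_\pi)^{-2d}$. Use the Euclidean norm and put $R=\sigma_\pi+\dist(\theta_\pi,E)$. Then
\[
\dist(\tilde\theta_n,E)\le2\big[\alpha^{-1}(\Delta+bv)\vee e^{-v}R^2/\sigma_\pi\big]\qquad\text{for all }v\ge0.
\]
If $\cB_\alpha(\Delta,2b,R)<\sigma_\pi/2$, then also $\dist(\tilde\theta_n,E)\le4\,\cB_\alpha(\Delta,2b,R)$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proof}. Part (ii) says that, once the error is below the scale of the prior, not knowing a bound on the median costs only constant factors.

To interpret \eqref{eq:main}, suppose that $\alpha(t)\ge t/\sigma$ for $t\le\sigma s_0$. Then $\alpha^{-1}(s)\le\sigma s$ for $s<s_0$. Since $\Delta\ge b$, we have $e^{-v}(\Delta+bv)\le\Delta$, and so
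\begin{equation}\label{eq:linear}
\dist(\tilde\theta_n,E)\le2\sigma\Delta\ \vee\ 2R\,e^{-(s_0-\Delta)/b}.
\end{equation}
The leading term has no logarithm. The prior enters only through a term that is exponentially small in $n\epsilon/d$ once $\Delta\le s_0/2$.

\begin{remark}[Comparison to \eqref{eq:old}]
Suppose that $\D(\cdot,\mu)$ is $L$-Lipschitz and $E\ne\R^d$, so that $\alpha^{-1}(b)\ge b/L$. Put $R_*=R$ in (i) and $R_*=R^2/\sigma_\pi$ in (ii). In both cases the error is at most $2[\alpha^{-1}(\Delta+bv)\vee e^{-v}R_*]$ for all $v\ge0$. Taking $v=\log_+(R_*L/b)$ gives the bound $2\alpha^{-1}(\Delta+b\log_+(R_*L/b))$. Thus the form \eqref{eq:old} is recovered, without the first $\log n$ and with a logarithmic rather than quadratic price for a misplaced prior.
\end{remark}

\begin{remark}[The mechanism has to change]
Let $d=1$, $\D=\HD$, $\Theta=[-1,1]$, $\eta=0$, and let $\mu$ be uniform on $\{-1,0,1\}$. The empirical depth is constant on $(-1,0)$ and on $(0,1)$. Hence the exponential mechanism errs by more than $1/2$ with probability $1/2$, for every $n$. By \eqref{eq:main}, the envelope mechanism has error at most $4e^{-(1/3-\Delta)/b}$.
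\end{remark}

In terms of sample complexity, part (i) reads as follows.

\begin{corollary}\label{cor:sc}
In the setting of Theorem~\ref{thm:main}(i), let $0<t\le R$. Then $\dist(\tilde\theta_n,E)\le2t$ with probability at least $1-\gamma$, provided that
\begin{equation}\label{eq:star}
\alpha(r)\ge\Delta+b\log(r/t)\qquad\text{for all }t\le r\le R.
\end{equation}
For a $(K,\cF)$-regular depth, and a universal constant $C$, this holds if $\eta\le\alpha(t)/(4K)$ and
\[
n\ge C\Bigg[K^2\,\frac{V+\log(2/\gamma)}{\alpha(t)^2}+K\sup_{t\le r\le R}\frac{d\log(er/t)+\log(2/\gamma)}{\epsilon\,\alpha(r)}\Bigg].
\]
\end{corollary}

\begin{remark}[Nonconvex median sets]\label{rem:nonconvex}
If $E$ is not convex, Theorem~\ref{thm:main} holds with the distance to the convex hull of $E$ on the left. For the distance to $E$ itself, Lemma~\ref{lem:net} shows that \eqref{eq:star} still suffices when $E\subset\Theta$, for a mechanism that is told $t$ and the norm. We do not know whether that information can be dispensed with at no cost in this case.
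\end{remark}

\subsection{A matching lower bound}

Let $\D=\HD$ and use the Euclidean norm. Given $R>0$ and a nondecreasing $\alpha_0:(0,\infty)\to[0,1/100]$, let $\cP(\alpha_0,R)$ be the set of measures that have a unique median, of norm at most $R$, and discrepancy function at least $\alpha_0$. The cap $1/100$ affects only constants, since any discrepancy function divided by $100$ satisfies it.

Let $\cR_n$ be the infimum of those $t$ for which some $\epsilon$-differentially private estimator has error at most $t$ with probability at least $1-\gamma$, for every $\mu\in\cP(\alpha_0,R)$ and every adversary. The estimator may depend on all the parameters, including $\alpha_0$.

\begin{theorem}\label{thm:minimax}
There is a universal constant $C$ with the following property. Let $\alpha_0$ and $R$ be as above, and let $n,d\ge1$, $\epsilon>0$, $\eta\ge0$ and $0<\gamma\le1/8$. Put
\[
a=\sqrt{\frac{d+\log(1/\gamma)}n}+\frac{d+\log(1/\gamma)}{n\epsilon}+\eta,\qquad b_0=\frac d{n\epsilon}.
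\]
Then
\[
\frac1{320}\,\cB_{\alpha_0}\Big(\frac a{100},\frac{b_0}{100},R\Big)\ \le\ \cR_n\ \le\ 4\,\cB_{\alpha_0}(Ca,Cb_0,R).
\]
The upper bound is attained by the envelope mechanism with the uniform prior on $\{|x|\le R\}$, which does not depend on $\alpha_0$, $\gamma$ or $\eta$.
\end{theorem}

No regularity of $\alpha_0$ is assumed. The measures used for the lower bound have atoms. The next result gives a lower bound near a prescribed population, in any norm. It also covers the spatial depth $\SD(x,\mu)=1-|S(x,\mu)|$, where $S(x,\mu)=\int\frac{x-y}{|x-y|}\,d\mu(y)$ and $0/0=0$.

\begin{proposition}\label{prop:local}
Let $0<\gamma\le1/8$, $v\ge0$ and $s=(d+\log(1/\gamma)+dv)/(25n\epsilon)<1/2$. For any $\mu$, let $C_s$ be either $\{\HD(\cdot,\mu)\ge\frac12-s\}$ or $\{\SD(\cdot,\mu)\ge1-s\}$, and suppose that $\vol C_s>0$. For the corresponding depth, each $\theta\in C_s$ is the unique median of $\mu_\theta=(1-2s)\mu+2s\delta_\theta$. For any norm with unit ball $B$ and any $\epsilon$-differentially private $\hat\theta$, there is a $\theta\in C_s$ such that, under $\mu_\theta$,
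\[
\Pr\Big(\|\hat\theta-\theta\|>\tfrac14e^{-v}(\vol C_s/\vol B)^{1/d}\Big)>\gamma.
\]
\end{proposition}

\subsection{Examples}

In these examples the prior is uniform and contains the median in its support.

\begin{example}[Gaussian and Cauchy populations of unknown shape]
Let $\D=\HD$, and let $\mu$ be Gaussian or multivariate Cauchy with center $\theta_0$ and scatter matrix $\Sigma$. In the Mahalanobis norm, $\alpha(t)$ equals $\Phi(t)-\frac12$ or $\frac1\pi\arctan t$. Both are at least $t/4$ for $t\le1$. By \eqref{eq:linear},
\[
|\Sigma^{-1/2}(\tilde\theta_n-\theta_0)|\le8\Delta\vee2Re^{-(1/4-\Delta)/b},\qquad \Delta\lesssim\sqrt{\frac{d+\log(2/\gamma)}n}+\frac{d+\log(2/\gamma)}{n\epsilon}+\eta,
\]
where $R$ is the Mahalanobis diameter of $\Theta$. If $\mu$ instead has independent Cauchy coordinates with scales $\sigma_j$, then $\alpha(t)=\frac1\pi\arctan t$ in the norm $\max_j|x_j|/\sigma_j$, and the same bound holds in that norm. One mechanism gives all of these bounds. In each case $C_s$ is a ball of radius at least $s$ in the relevant norm, so Proposition~\ref{prop:local} shows that the privacy term is necessary near $\mu$.
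\end{example}

\begin{example}[The spatial median]
Let $\D=\SD$, $\mu=N(0,I)$, $d\ge3$ and $\eta=0$, and fix $\gamma\le1/8$. Write $X=(X_1,X')\sim\mu$. By symmetry, $\alpha(t)$ is the first coordinate of $S((t,0),\mu)$. Its derivative is $\E[|X'|^2/|(t,0)-X|^3]$, which is of order $d^{-1/2}$ for $t\le\sqrt d$. With Proposition~\ref{prop:depths}, the leading term of \eqref{eq:linear} is of order
\[
\sqrt{d/n}+d^{3/2}/(n\epsilon).
\]
With the constants of \citep{RJC}, the bound \eqref{eq:old} is of order $d^2/\sqrt n+d^{5/2}/(n\epsilon)$, times logarithms. By Proposition~\ref{prop:local}, the term $d^{3/2}/(n\epsilon)$ cannot be improved near $\mu$.
\end{example}

\begin{example}[The supremum matters]
Let $\alpha_0^{-1}(s)=e^{-1/s}$ for $s<1/100$. Take $R=1$, $\eta=0$, $\epsilon\le1$ and $\gamma=1/8$, and let $n\epsilon/d$ be large. Then $a\lesssim\sqrt{b_0}$, and $\inf_v[v+1/(a+b_0v)]$ is of order $b_0^{-1/2}$. Theorem~\ref{thm:minimax} gives $\log(1/\cR_n)\asymp\sqrt{n\epsilon/d}$. For small $\epsilon$, this error is much larger than $\alpha_0^{-1}(Ca)$. So the statement obtained by simply deleting the logarithms and the Lipschitz condition from \eqref{eq:old} is false for every private estimator.
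\end{example}

\section{A concentration bound for envelopes}\label{sec:conc}

The envelope $f^\sharp$ is a $(-1/(2d))$-concave function in the sense of Borell \citep{Borell}. Two properties follow at once from its definition: $f\le f'$ implies $f^\sharp\le f'^\sharp$, and $(cf)^\sharp=cf^\sharp$ for $c>0$. They give the following lemma.

\begin{lemma}\label{lem:priv}
Suppose that $e^{-\epsilon/2}f'\le f\le e^{\epsilon/2}f'$ and $0<\int f^\sharp<\infty$. Then the probability densities proportional to $f^\sharp$ and $f'^\sharp$ differ by a factor of at most $e^\epsilon$.
\end{lemma}
\begin{proof}
The envelopes differ by a factor of at most $e^{\epsilon/2}$, and hence so do their integrals.
\end{proof}

Thus taking the envelope costs no privacy. The next theorem shows what it buys.

\begin{theorem}\label{thm:conc}
Let $f$ be bounded with $0<\int f^\sharp<\infty$, and let $Y$ have density proportional to $f^\sharp$. Let $0<\gamma<1$ and $A=4\gamma^{-1/d}$. With probability at least $1-\gamma$, every convex $\Psi:\R^d\to[0,\infty)$ satisfies
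\begin{equation}\label{eq:conc}
\Psi(Y)\le2\sup_{y:f(y)>0}\Psi(y)\min\Big\{1,\ A\Big(\frac{f(y)}{\sup f}\Big)^{1/(2d)}\Big\}.
\end{equation}
\end{theorem}

The first half of the proof is a homothety argument, familiar from private convex optimization \citep{BST}. Sharper forms of \eqref{eq:level} are known \citep{FLM}.

\begin{proof}
Write $g=f^{-1/(2d)}$ and $f^\sharp=G^{-2d}$. The function $G$ is convex and lies below $g$. Constants are affine, so $G_0:=\inf G=\inf g>0$.

Fix $\theta$ with $G(\theta)<\infty$, and let $U=\{x:AG(\theta)<G(x)<\infty\}$. For $x\in U$, convexity gives
\[
G\big(\theta+(x-\theta)/A\big)\le G(\theta)+G(x)/A\le2G(x)/A.
\]
By a change of variables,
\[
\int G^{-2d}=A^{-d}\int G\big(\theta+(x-\theta)/A\big)^{-2d}dx\ \ge\ (A/4)^d\int_UG^{-2d}.
\]
Hence $\Pr(Y\in U)\le\gamma$. Letting $G(\theta)$ decrease to $G_0$ yields
\begin{equation}\label{eq:level}
\Pr\big(G(Y)\le AG_0\big)\ge1-\gamma.
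\end{equation}

Now let $t>0$ be finite and at least the supremum in \eqref{eq:conc}. If $f(y)>0$, the second entry of the minimum equals $AG_0/g(y)$. Therefore $\Psi(y)\le t\,(1+g(y)/(AG_0))$. This says that the finite convex function $AG_0(\Psi/t-1)$ lies below $g$. Being a supremum of affine functions, it also lies below $G$. On the event in \eqref{eq:level}, it follows that $\Psi(Y)\le2t$.
\end{proof}

As a first application, let $T$ be any statistic whose range is bounded and not contained in a hyperplane. Fix a dataset $\mathbb X$. Let $\mathrm{len}(y)\in[0,\infty]$ be the least number of entries of $\mathbb X$ that must be changed for $T$ to equal $y$. Put $\varpi(j)=\sup\{\|y-T(\mathbb X)\|:\mathrm{len}(y)\le j\}$.

\begin{corollary}\label{cor:blackbox}
Drawing $Y$ from the envelope of $f=e^{-\epsilon\,\mathrm{len}/2}$ is $\epsilon$-differentially private. Let $j_0=4(d\log4+\log(1/\gamma))/\epsilon$. With probability at least $1-\gamma$, in every norm,
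\[
\|Y-T(\mathbb X)\|\le2\max_{0\le j\le n}\varpi(j)\exp\Big(-\frac{\epsilon(j-j_0)_+}{4d}\Big).
\]
\end{corollary}
\begin{proof}
The envelope is at most $1$, is at least $e^{-\epsilon n/2}$ on the convex hull of the range, and vanishes off the closure of that hull. Apply Lemma~\ref{lem:priv}, and Theorem~\ref{thm:conc} with $\Psi=\|\cdot-T(\mathbb X)\|$.
\end{proof}

The discounted maximum resembles smooth sensitivity \citep{NRS}. For a range of radius $R$, the bound of \citep{AUZ} is $\rho+\varpi(j)$ with $j=2(d\log(1+R/\rho)+\log(1/\gamma))/\epsilon$, where the smoothing radius $\rho$ and the norm are fixed in advance. Up to constants, Corollary~\ref{cor:blackbox} gives that bound for all $\rho\le R$ and all norms at once.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For both priors, $p^{-1/(2d)}$ is convex and lower semicontinuous, so $p^\sharp=p$. Since $\D$ is bounded, $f^\sharp$ lies between two positive multiples of $p$. The mechanism is therefore well defined. It is private by Condition~\ref{c:K} and Lemma~\ref{lem:priv}.

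By Conditions~\ref{c:K} and~\ref{c:w}, with probability at least $1-\gamma/2$ we have
\begin{equation}\label{eq:good}
\sup_x|\D(x,\hat\mu_n)-\D(x,\mu)|\le\omega_n+K\eta.
\end{equation}
Fix a dataset for which this holds. Put
\[
s(y)=\D^*-\D(y,\mu),\qquad \rho(y)=\big(p(y)/\sup\nolimits_Ep\big)^{1/(2d)},\qquad A=4(2/\gamma)^{1/d}.
\]
Note that $n\epsilon/(2K)=2d/b$ and $\Delta=2\omega_n+2K\eta+b\log A$. Using $\sup f\ge\sup_Ef$ and \eqref{eq:good},
\[
A\big(f(y)/\sup f\big)^{1/(2d)}\le\rho(y)\,e^{(\Delta-s(y))/b}.
\]
The distance to a convex set is a convex function, in every norm. So Theorem~\ref{thm:conc} shows that, with conditional probability at least $1-\gamma/2$, in every norm,
\[
\dist(\tilde\theta_n,E)\le2\sup_{y:p(y)>0}J(y),\qquad J(y)=\dist(y,E)\min\big\{1,\ \rho(y)e^{(\Delta-s(y))/b}\big\}.
\]
(For nonconvex $E$ the same holds with its convex hull on the left.) It remains to bound $J(y)$. Write $r=\dist(y,E)$.

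In case (i), $\rho(y)=1$, and $r\le\alpha^{-1}(s(y))\wedge R$ by \eqref{eq:inv}. Taking $v=(s(y)-\Delta)_+/b$ gives $J(y)\le e^{-v}[\alpha^{-1}(\Delta+bv)\wedge R]$. This proves \eqref{eq:main}.

In case (ii), $\rho(y)=R/(\sigma_\pi+|y-\theta_\pi|)$. The triangle inequality gives $\sigma_\pi+|y-\theta_\pi|\ge R-r$ and $r\le|y-\theta_\pi|+R$. Hence
\begin{equation}\label{eq:rho}
r\rho(y)\le R^2/\sigma_\pi\quad\text{always},\qquad\qquad \rho(y)\le2\quad\text{if }r\le R/2.
\end{equation}
Let $v\ge0$. If $s(y)\le\Delta+bv$, then $J(y)\le\alpha^{-1}(\Delta+bv)$. Otherwise $J(y)\le e^{-v}R^2/\sigma_\pi$. This proves the first bound.

For the second, put $\cB=\cB_\alpha(\Delta,2b,R)<\sigma_\pi/2\le R/2$. If $s(y)\le\Delta$, then $r\wedge R\le\cB$, so $J(y)\le r\le\cB$. Otherwise $s(y)=\Delta+2bv$ for some $v>0$, and $e^{-v}(r\wedge R)\le\cB$. If $r\le R/2$, then \eqref{eq:rho} gives $J(y)\le2re^{-2v}\le2\cB$. If $r>R/2$, then $e^{-v}\le2\cB/R$, and \eqref{eq:rho} gives $J(y)\le4\cB^2/\sigma_\pi\le2\cB$.
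\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sc}]
If $t\le r<\alpha^{-1}(\Delta+bv)\wedge R$, then $\alpha(r)\le\Delta+bv$, so \eqref{eq:star} gives $r\le te^v$. Hence $\cB_\alpha(\Delta,b,R)\le t$. The second claim follows by inserting the value of $\omega_n$ into \eqref{eq:Delta}.
\end{proof}

\subsection{Optimality of Theorem~\ref{thm:main}}

We use a standard packing bound \citep{HT,KV,ASZ}. In this subsection $\ell=\log(1/\gamma)$ and $\gamma\le1/8$, so that $\log(1/(4\gamma))\ge\ell/3$.

\begin{lemma}\label{lem:pack}
Let $v\ge0$ and $N\ge(2e^v)^d$. Let $\mu^1,\dots,\mu^N$ be at pairwise total variation distance at most $s$, and let $B_1,\dots,B_N$ be disjoint. Suppose that an $\epsilon$-differentially private estimator falls in $B_j$ with probability at least $1-\gamma$ under $\mu^j$, for each $j$. Then $s\ge(d+\ell+dv)/(12n\epsilon)$.
\end{lemma}
\begin{proof}
Let $P_j$ be the law of the estimator under $\mu^j$. Couple the samples from $\mu^1$ and $\mu^j$ so that the expected number of differing entries is at most $ns$. More than $4ns$ entries differ with probability at most $1/4$. Privacy then gives $7/8\le P_j(B_j)\le1/4+e^{4ns\epsilon}P_1(B_j)$. Summing over $j\ge2$, we get $\gamma\ge\frac N4e^{-4ns\epsilon}$. Thus $4ns\epsilon\ge d\log2+dv+\ell/3$.
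\end{proof}

To handle every $\alpha_0$, we build measures that are as favorable as possible to the statistician. Let $\cQ(s)$ be the set of measures $\mu$ for which there is a point $\theta$, with $|\theta|\le1/20$, such that
\[
\HD(x,\mu)\le\HD(\theta,\mu)-s\ \text{ for all }x\ne\theta,\qquad \HD(x,\mu)\le\HD(\theta,\mu)-\tfrac1{100}\ \text{ if }|x-\theta|>4.
\]
The construction starts from a measure whose depth is constant on a ball of fixed radius. Let $k=d\wedge2$ and $h=1/(k+1)$, and write points of $\R^d$ as $(y,z)\in\R^k\times\R^{d-k}$. Let $e_0,\dots,e_k$ be the vertices of a regular simplex inscribed in the unit sphere of $\R^k$. Thus $\sum e_j=0$ and $e_i^\top e_j=-1/k$ for $i\neq j$. Let $\lambda$ be the product of the uniform measure on these vertices and $N(0,I_{d-k})$. Put $\bar e=(e_0,0)$ and $\theta_1=\bar e/20$.

The proofs of Lemmas~\ref{lem:base} and~\ref{lem:hidden} are deferred to Appendix~\ref{app}.

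\begin{lemma}\label{lem:base}
Let $|\theta|\le1/20$.
\begin{enumerate}[label=(\alph*)]
\item Every closed halfspace containing $\theta$ has $\lambda$-mass at least $h$.
\item Every $x\ne\theta$ lies in open halfspaces $O$ with $\theta\in\partial O$ and $\lambda(O)$ arbitrarily close to $h$.
\item If $|x|>3$, then $H_x=\{x':x^\top x'\ge3|x|\}$ contains $x$ and has $\lambda$-mass at most $1/9$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:glue}
Let $|\theta|\le1/20$, $0<q\le1/2$ and $\tau>0$. Suppose that $\nu(O)\le(1-\tau)/2$ for every open halfspace $O$ with $\theta\in\partial O$. Then $\mu=(1-q)\lambda+q\nu$ belongs to $\cQ(q\tau)$ and has median $\theta$.
\end{lemma}
\begin{proof}
Closed halfspaces containing $\theta$ have $\nu$-mass at least $(1+\tau)/2$. By Lemma~\ref{lem:base}(a),
\[
\HD(\theta,\mu)\ge(1-q)h+q(1+\tau)/2.
\]
The depth of $x$ is at most the mass of any open halfspace containing $x$. So (b) gives $\HD(x,\mu)\le(1-q)h+q(1-\tau)/2$ for $x\ne\theta$. If $|x-\theta|>4$, then $|x|>3$ and $\theta\notin H_x$. By (c), $\HD(x,\mu)\le(1-q)/9+q/2\le\HD(\theta,\mu)-1/9$.
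\end{proof}

The term $\sqrt{d/n}$ is the delicate one, because the median of a measure in $\cQ(s)$ may be an atom that is plainly visible in the sample. We use two visible atoms, and let a hidden direction decide which one is deeper. Hidden-direction mixtures are a standard device; see \citep{DKS}.

\begin{lemma}\label{lem:hidden}
Let $d\ge3$ and $0<s\le1/100$. There are $\mu^\circ\in\cQ(s)$ with median $\theta_1$ and, for each unit vector $w\in\R^{d-2}$, a measure $\mu^w\in\cQ(s)$ with median $0$, such that
\[
0\le\int\frac{d\mu^w}{d\mu^\circ}\frac{d\mu^{w'}}{d\mu^\circ}\,d\mu^\circ\le1+600s^2(w^\top w')^2.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
For halfspace depth, $b=4b_0$ and $\Delta\lesssim a$ by Proposition~\ref{prop:depths}. The ball has diameter $2R$, so the upper bound follows from \eqref{eq:main}.

For the lower bound, fix $v\ge0$ and put
\[
s_1=\frac{d+\ell+dv}{13n\epsilon},\qquad s_2=\frac\eta4,\qquad s_3=\frac17\sqrt{\frac\ell n},\qquad s_4=\frac1{70}\sqrt{\frac dn}.
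\]
Let $s_i$ be the largest of these. Then $s_i\ge(a+b_0v)/100$, and $i=4$ is possible only if $d\ge3$. Put $s=s_i\wedge\frac1{100}$ and $r=\alpha_0^{-1}(s)\wedge R$. Since $\alpha_0^{-1}(1/100)=\infty$, we have $r=\alpha_0^{-1}(s_i)\wedge R$. It therefore suffices to show that $\cR_n\ge e^{-v}r/320$, and we may assume that $r>0$.

Dilate a measure in $\cQ(s)$ by the factor $r/4$. Its discrepancy function is then at least $s\ge\alpha_0(t)$ for $t<r$, and at least $1/100$ for $t\ge r$. So it belongs to $\cP(\alpha_0,R)$. If the claim failed, rescaling would give a private estimator with error at most $t=e^{-v}/80$, with probability at least $1-\gamma$, throughout $\cQ(s)$ and against every adversary. We rule this out in each case. Note that $|\theta_1|>2t$.

\emph{Case $i=1$.} By Lemma~\ref{lem:glue} with $\tau=1$, the measure $\lambda_\theta=(1-s)\lambda+s\delta_\theta$ is in $\cQ(s)$ and has median $\theta$, whenever $|\theta|\le1/20$. By comparing volumes, this ball contains at least $(2e^v)^d$ points at pairwise distances greater than $2t$. As $s\le s_1$, this contradicts Lemma~\ref{lem:pack}.

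\emph{Case $i=2$.} Samples from $\lambda_0$ and $\lambda_{\theta_1}$ can be coupled so that, with probability at least $3/4$, they differ in at most $\eta n$ entries. On that event the adversary replaces the first sample by the second. Under $\lambda_0$, the estimator is then within $t$ of $\theta_1$ with probability at least $3/4-\gamma>\gamma$, a contradiction.

\emph{Case $i=3$.} Let $\mu^\pm=\frac12(\lambda+\nu^\pm)$, where
\[
\nu^\pm=2s(\delta_0+\delta_{\theta_1})+(\tfrac12-2s\mp s)\delta_{-\bar e}+(\tfrac12-2s\pm s)\delta_{\bar e}.
\]
On the line through $\bar e$, both open rays from $\theta_1$ have $\nu^+$-mass $\frac12-s$, and both open rays from $0$ have $\nu^-$-mass $\frac12-s$. By Lemma~\ref{lem:glue}, $\mu^+$ and $\mu^-$ lie in $\cQ(s)$, with medians $\theta_1$ and $0$. Their Kullback--Leibler divergence is at most $\frac12\chi^2(\nu^+,\nu^-)\le9s^2$. By the Bretagnolle--Huber inequality \citep[Chapter 2]{Tsy}, the two error probabilities of any test sum to at least $\frac12e^{-9ns^2}$. This exceeds $2\gamma$, because $9ns^2<\ell/3$, a contradiction.

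\emph{Case $i=4$.} Put $d'=d-2\ge d/3$, and let $w,w'$ be independent and uniform on $\{\pm d'^{-1/2}\}^{d'}$. The variable $\sqrt{d'}\,w^\top w'$ is $1$-sub-Gaussian. By Lemma~\ref{lem:hidden},
\[
1+\chi^2\big(\E_w(\mu^w)^{\otimes n},(\mu^\circ)^{\otimes n}\big)\le\E e^{600ns^2(w^\top w')^2}\le\big(1-1200ns^2/d'\big)^{-1/2}\le2.
\]
These two laws are thus within total variation distance $1/2$. But the estimator separates them with both error probabilities at most $1/8$, a contradiction.
\end{proof}

\section{Depth functions and their properties}\label{sec:depths}

We now give values of $K$ and $\omega_n$ for the depths studied in \citep{RJC}. The modified spatial depth is $\MSD=1-|S|^2$. For $X\sim\mu$ and a unit vector $u$, let $F_u(x)=\Pr(u^\top X\le u^\top x)$ and $F_u^-(x)=\Pr(u^\top X<u^\top x)$. With $u$ uniform on the sphere, the integrated dual and integrated rank-weighted depths are
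\[
\IDD(x,\mu)=\E_u\big[F_u(x)(1-F_u(x))\big],\qquad \IRW(x,\mu)=2\,\E_u\big[F_u(x)\wedge(1-F_u^-(x))\big].
\]
The simplicial depth $\SMD(x,\mu)$ is the probability that $x$ lies in the \emph{interior} of the convex hull of $d+1$ independent draws from $\mu$. For absolutely continuous $\mu$ this agrees with the usual definition, which uses closed simplices. The choice matters for empirical measures.

\begin{proposition}\label{prop:depths}
For every $\mu$, Conditions~\ref{c:K} and~\ref{c:w} hold with the values in Table~\ref{tab}.
\end{proposition}

\begin{table}[ht]
\centering
\caption{Values of $K$, and of $\omega_n$ up to a universal constant, with $\ell'=\log(2/\gamma)$. The last column is the order of the sampling term in \eqref{eq:old}, for fixed $\gamma$ and the constants of \citep{RJC}.}\label{tab}
\medskip
\begin{tabular}{llll}
\toprule
Depth & $K$ & $\omega_n$ & In \citep{RJC}\\
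\midrule
$(K,\cF)$-regular & $K$ & $K\sqrt{(V+\ell')/n}$ & $K\sqrt{V\log n/n}$\\
$\HD$ & $1$ & $\sqrt{(d+\ell')/n}$ & $\sqrt{d\log n/n}$\\
$\SD$ & $2$ & $\sqrt{\ell'/n}$ & $d^{3/2}\sqrt{\log n/n}$\\
$\MSD$, $\IDD$, $\IRW$ & $4$, $1$, $2$ & $\sqrt{\ell'/n}$ & $\sqrt{d\log n/n}$\\
$\SMD$ & $(d+1)2^{1-d}$ & $K\sqrt{(d^2\log(2n)+\ell')/n}$ & $d^2\sqrt{\log d\,\log n/n}$\\
\bottomrule
\end{tabular}
\end{table}

The proof is in Appendix~\ref{app}. Only the last row needs a new argument. There the gain is qualitative. The simplicial depth is at most $2^{-d}$, so \eqref{eq:old} is vacuous unless $n\gtrsim4^d$. With the values above, the sample size required by \eqref{eq:star} is polynomial in $d$ and $1/(2^d\alpha(t))$.

\appendix
\section{Technical proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
(a) Write the halfspace as $\{u^\top y+u'^\top z\ge c\}$, so that $c\le(|u|+|u'|)/20$. If $u'=0$, some vertex satisfies $u^\top e_j\ge|u|/2\ge c$, and we are done. Otherwise $k=2$, and we may take $|u'|=1$. The mass is then $\frac13\sum_j\Phi(u^\top e_j-c)$.

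If $|u|\le1/4$, each term is at least $\Phi(-5/16)>1/3$. If $|u|>1/4$, relabel so that $u^\top e_0\le-|u|/2$. Then $u^\top e_1+u^\top e_2\ge|u|/2\ge2c$, so the terms with $j=1,2$ sum to at least $1$.

(b) Write $\theta=(y_0,z_0)$ and $x=(y,z)$. The halfspace $O_j=\{(y',z'):e_j^\top(y'-y_0)>0\}$ has $\lambda(O_j)=h$ and $\lambda(\partial O_j)=0$. If $y\ne y_0$, then $x\in O_j$ for some $j$. If $y=y_0$, use the tilted halfspace
\[
\{(y',z'):e_1^\top(y'-y_0)+\zeta(z-z_0)^\top(z'-z_0)>0\},\qquad\zeta>0.
\]
It contains $x$, and its mass tends to $h$ as $\zeta\downarrow0$.

(c) Under $\lambda$, every unit projection has second moment at most $1$. Apply Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hidden}]
Put $m=4s$ and $\varrho=8m/(1-3m)<1$. Let $\xi$ be a uniform sign, independent of $Z\sim N(0,I_{d-2})$, and let $\kappa^\circ$ be the law of $(M\xi e_0,M^2Z)$. Here $M>1$ is large, depending only on $s$. Let $z_*=\Phi^{-1}(3/4)$ and
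\[
\chi_w(Z)=2\cdot\one\{|w^\top Z|\le z_*\}-1,
\]
so that $\E\chi_w(Z)=0$. Let $\kappa^w$ have density $1-\varrho\,\xi\chi_w(Z)$ with respect to $\kappa^\circ$. For $\bullet\in\{\circ,w\}$, define
\[
\nu^\bullet=(1-3m)\kappa^\bullet+m\delta_0+2m\delta_{\theta_1},\qquad\mu^\bullet=\tfrac12(\lambda+\nu^\bullet).
\]

\emph{The likelihood ratios.} The measure $\kappa^\circ$ is singular to the other components of $\mu^\circ$. So the integral in the lemma equals $1+\frac12(1-3m)\varrho^2\,\E[\chi_w\chi_{w'}]$, and $\frac12(1-3m)\varrho^2\le600s^2$. As a function of $w^\top Z$, $\chi_w$ is even, with mean zero and variance one. Its Hermite expansion therefore has only even degrees $j\ge2$. This gives $\E[\chi_w\chi_{w'}]=\sum_jc_j^2(w^\top w')^j\in[0,(w^\top w')^2]$, where $\sum_jc_j^2=1$.

\emph{The measure $\mu^\circ$.} Let $O=\{u^\top(y-e_0/20)+u'^\top z>0\}$ be an open halfspace with $\theta_1$ on its boundary, and put $c=u^\top e_0$. If $c\ge0$, then $O$ misses both atoms, and $\kappa^\circ(O)\le\frac12$ by symmetry about $0$. If $c<0$ and $u'=0$, then $\kappa^\circ(O)=\frac12$. If $c<0$ and $u'\neq0$, put $\zeta=|c|/(M^2|u'|)$. Using $\Phi'(x)\le1/x$,
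\[
\kappa^\circ(O)=\tfrac12+\tfrac12\big[\Phi(\zeta(M+\tfrac1{20}))-\Phi(\zeta(M-\tfrac1{20}))\big]\le\tfrac12+\tfrac12\log\frac{20M+1}{20M-1}.
\]
For large $M$ this is at most $\frac12+\frac m4$. In all cases $\nu^\circ(O)\le\frac12(1-3m)+\frac m4+m=\frac12-\frac m4$. Lemma~\ref{lem:glue}, with $q=\frac12$ and $\tau=m/2$, shows that $\mu^\circ\in\cQ(s)$ with median $\theta_1$.

\emph{The depth of $0$ under $\mu^w$.} Let $H=\{u^\top y+u'^\top z\ge0\}$ and $c=u^\top e_0$. Averaging over $\xi$ gives
\begin{equation}\label{eq:slab}
\kappa^w(H)=\kappa^\circ(H)-\tfrac\varrho2\sgn(c)\,\E\big[\chi_w(Z)\one\{M|u'^\top Z|\le|c|\}\big].
\end{equation}
The expectation is at most $\Pr(\chi_w=1)=\frac12$. It is nonnegative by \v Sid\'ak's inequality \citep{Sidak}, which says that symmetric slabs are nonnegatively correlated under a centered Gaussian measure. Also $\kappa^\circ(H)\ge\frac12$.

If $c\le0$, then $\nu^w(H)\ge\frac12(1-3m)+m=\frac12-\frac m2$. If $c>0$, then $H$ contains both atoms, and $\nu^w(H)\ge(1-3m)(\frac12-\frac\varrho4)+3m=\frac12-\frac m2$. With Lemma~\ref{lem:base}(a),
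\begin{equation}\label{eq:top}
\HD(0,\mu^w)\ge\tfrac12\big(\tfrac13+\tfrac12-\tfrac m2\big).
\end{equation}

\emph{The depth of $x=(y,z)\ne0$ under $\mu^w$.} We find an open halfspace $O\ni x$ with $\lambda(O)+\nu^w(O)\le\frac13+\frac12-m$. By \eqref{eq:top}, this gives the required gap $m/4=s$.

For $j=1,2$, the halfspace $O_j=\{(y',z'):e_j^\top y'>0\}$ misses both atoms. It has $\lambda(O_j)=\frac13$ and $\kappa^w(O_j)=\frac12$, so $\nu^w(O_j)=\frac12-\frac{3m}2$. This settles the case $x\in O_1\cup O_2$. If $y=0$, tilt $O_1$ slightly as in Lemma~\ref{lem:base}(b). The tilted halfspace still misses both atoms, and its $\lambda$- and $\kappa^w$-masses converge to those of $O_1$.

In the remaining case $e_0^\top y>0$. Take
\[
O=\{(y',z'):e_0^\top y'\pm w^\top z'/(Mz_*)>0\},
\]
with the sign chosen so that $x\in O$. The boundary of $O$ is $\kappa^\circ$-null, and the expectation in \eqref{eq:slab} is exactly $\frac12$. Since $O$ contains $\theta_1$ but not $0$, we get $\nu^w(O)=(1-3m)(\frac12-\frac\varrho4)+2m=\frac12-\frac{3m}2$. Finally, $\lambda(O)=\frac13[\Phi(Mz_*)+2\Phi(-Mz_*/2)]\le\frac13+\frac m2$ for large $M$.

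\emph{Distant points.} If $|x|>4$, then $H_x$ misses both atoms, and $\kappa^w(H_x)\le(1+\varrho)/2$. So $\nu^w(H_x)\le\frac12+\frac{5m}2$. By \eqref{eq:top} and Lemma~\ref{lem:base}(c), the gap is at least $\frac12(\frac29-3m)>\frac1{100}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $\theta\in C_s$ and $x\ne\theta$. For halfspace depth, $\HD(\theta,\mu_\theta)\ge(1-2s)(\frac12-s)+2s$. An open halfspace containing $x$, with $\theta$ on its boundary, has $\mu$-mass at most $\frac12+s$. So $\HD(x,\mu_\theta)\le(1-2s)(\frac12+s)$, which is smaller.

For spatial depth, $|S(\theta,\mu_\theta)|\le(1-2s)s$. Let $u=(x-\theta)/|x-\theta|$. The map $S(\cdot,\mu)$ is an average of subgradients of convex functions, so $u^\top S(x,\mu)\ge u^\top S(\theta,\mu)\ge-s$. Hence $|S(x,\mu_\theta)|\ge2s-(1-2s)s$, which is larger. In both cases $\theta$ is the unique median.

The set $C_s$ is bounded, since both depths vanish at infinity. Let $t$ be the error threshold in the statement. A maximal subset of $C_s$ with pairwise distances greater than $2t$ has at least $\vol C_s/((2t)^d\vol B)=(2e^v)^d$ points. The measures $\mu_\theta$ are at pairwise total variation distance at most $2s$. Apply Lemma~\ref{lem:pack}, noting that $2/25<1/12$.
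\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:depths}]
Except for $\SMD$, the values of $K$ are immediate from the definitions. Let $W=\sup_x|\D(x,\mu_n)-\D(x,\mu)|$. Given Condition~\ref{c:K}, the bounded differences inequality \citep{McD} shows that $W\le\E W+K\sqrt{\ell'/(2n)}$ with probability at least $1-\gamma/2$. So it suffices to bound $\E W$.

For a regular depth, $\E W\lesssim K\sqrt{V/n}$ by the entropy bound for VC classes and chaining \citep[Theorems 2.6.7 and 2.14.1]{vdVW}. Halfspace depth is a special case, with $K=1$ and $V\lesssim d$. For $\SD$ and $\MSD$, Theorem 2.1 of \citep{GYK} states that $\E\sup_x|S(x,\mu_n)-S(x,\mu)|\le4\sqrt{\pi/n}$ for every $\mu$ and $d$. For the integrated depths, $W$ is at most twice the average over $u$ of the Kolmogorov distance between the projections of $\mu_n$ and $\mu$ on $u$. Each such distance has mean at most $n^{-1/2}$, by the Dvoretzky--Kiefer--Wolfowitz inequality \citep{Massart}.

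\emph{Simplicial depth: sensitivity.} Wagner and Welzl \citep{WW} proved that $j+1$ independent draws from an absolutely continuous measure on $\R^j$ contain a given point in their convex hull with probability at most $2^{-j}$. For the interior of the hull, the bound extends to all measures: add vanishing Gaussian noise and use Fatou's lemma. In particular $\SMD\le2^{-d}$.

Suppose that $x$ is interior to the simplex with vertices $y,Y_1,\dots,Y_d$, and project along $x-y$. The image of $x$ is then interior to the convex hull of the images of $Y_1,\dots,Y_d$ in $\R^{d-1}$. So, for fixed $x$ and $y$ and independent $Y_i$ with any common law, this event has probability at most $2^{1-d}$. (For $d=1$ this is trivial.)

Adjacent empirical measures differ by $(\delta_{y'}-\delta_y)/n$. Along the segment joining them, the derivative of $\SMD(x,\cdot)$ is $(d+1)/n$ times a difference of two such probabilities. Hence $K=(d+1)2^{1-d}$ is valid.

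\emph{Simplicial depth: deviations.} A simplex with a repeated vertex has empty interior. Thus $\E\SMD(x,\mu_n)=\SMD(x,\mu)\prod_{j=1}^d(1-j/n)$. The bias is at most $2^{-d}(1\wedge d(d+1)/(2n))\le K/\sqrt n$.

For the centered part, introduce a second sample and swap the $i$th points of the two samples at random, independently for each $i$. Condition on the $2n$ points. For each $x$, the difference of the two empirical depths has mean zero and changes by at most $2K/n$ with each swap. It is therefore sub-Gaussian with variance parameter $K^2/n$. It depends on $x$ only through the position of $x$ relative to the at most $(2n)^d$ hyperplanes spanned by $d$ of the points. There are at most $(2(2n)^d+1)^d$ such positions. The maximal inequality for sub-Gaussian variables now gives $\E W\lesssim Kd\sqrt{\log(2n)/n}$.
\end{proof}

The last lemma supports Remark~\ref{rem:nonconvex}. It adapts the level-by-level argument of \citep{HKMN} to a set of maximizers.

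\begin{lemma}\label{lem:net}
Suppose that Conditions~\ref{c:K} and~\ref{c:w} hold, and that $E$ is a nonempty subset of a convex body $\Theta$ of diameter $R$. If \eqref{eq:star} holds for some $0<t\le R$, then an $\epsilon$-differentially private estimator, depending on $t$ and the norm, is within $2t$ of $E$ with probability at least $1-\gamma$.
\end{lemma}
\begin{proof}
Let $N$ be a maximal subset of $\Theta$ with pairwise distances greater than $t$. Run the exponential mechanism on $N$, with $\beta=2d/b$ and score $\sup\{\D(y,\hat\mu_n):y\in\Theta,\ \|y-z\|\le t\}$ at $z\in N$. This is private. Assume \eqref{eq:good}, and put $\omega'=\omega_n+K\eta$.

Let $N_0$ consist of the points of $N$ within $t$ of some point of $E$. Their scores are at least $\D^*-\omega'$. For $j\ge1$, let $N_j=\{z\in N:2^jt<\dist(z,E)\le2^{j+1}t\}$. Scores on $N_j$ are at most $\D^*-\alpha(2^{j-1}t)+\omega'$, and $N_j$ is empty unless $2^jt<R$. Each point of $N_j$ is within $(2^{j+1}+1)t$ of $N_0$, so comparing volumes gives $|N_j|\le2^{(j+3)d}|N_0|$. By \eqref{eq:star}, the output lies in $N_j$ with probability at most
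\[
2^{(j+3)d}\exp\big(-\beta[\alpha(2^{j-1}t)-2\omega']\big)\le2^{(1-j)d}(\gamma/2)^2.
\]
The sum over $j\ge1$ is at most $\gamma/2$.
\end{proof}

\end{document}
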